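\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\newtheorem{myrmk}[mythm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dz}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Critical Regularity for Kakeya-Type Sets in Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a non-archimedean local field, Fraser constructed one function $\phi$ that packs every sufficiently differentiable $p$-parameter family of surfaces of codimension $m\ge p$ into a null set. We remove the differentiability assumption and find the critical regularity, which lies beyond the Lipschitz class. For families with modulus of continuity $r^{p/m}(\log 1/r)^{\beta}$, a universal $\phi$ exists if $\beta<1/(2m)$ and does not exist if $\beta>1/(2m)$. Below the threshold we obtain the optimal exponent in the decay of the measure of $\delta$-neighbourhoods. If $\phi$ may depend on the family, the answer is given by an exact integral test, and the threshold moves to $\beta=1/m$.
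\end{abstract}

\section{Introduction and Background}

Besicovitch \cite{B28} showed that a plane set of measure zero can contain a unit segment in every direction. Sawyer \cite{S87} found that this phenomenon has little to do with straight lines. He built a single function $\phi$ such that $\phi-g$ has null range for every $C^1$ function $g$, and used it to translate the members of any smooth one-parameter family of curves into a null set. Wisewell \cite{W04} extended this to families of $d$-dimensional surfaces $w\mapsto (w,f(x,y,w))$ in $\mathbb R^n$, where $x$ is prescribed and one is free to choose $y=\phi(x)$. Laczkovich and M\'ath\'e \cite{LM26} study a related translation problem for individual plane sets.

In the non-archimedean setting, Dummit and Hablicsek \cite{DH13} constructed null Kakeya sets over $\mathbb F_\ell[[t]]$, answering a question of Ellenberg, Oberlin and Tao \cite{EOT10}. Fraser \cite{F16} then carried the theorem of Sawyer and Wisewell over to every non-archimedean local field $K$. Write $m=n-d$ for the codimension. For $p\le m\le q$, he obtains a continuous $\phi:K^p\to K^q$ such that $\{f(x,\phi(x)):x\in K^p\}$ is null whenever $f:K^p\times K^q\to K^m$ is \emph{very strongly differentiable} and $\partial f/\partial y$ has full rank. The first condition asks for a locally uniform error $o(\norm h^{1+\alpha})$ in the linear approximation. The second is stated almost everywhere in the arXiv version of \cite{F16}, but the proof uses it at every point of the graph of $\phi$, and we read it in that way; see Example \ref{AE}.

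More is now known about lines. Caruso \cite{C18} proved that a random non-archimedean Kakeya set is null, and that its $\delta$-neighbourhood has expected measure of order $1/\log(1/\delta)$. Dhar \cite{D24} gave smaller examples over $\Z/p^k\Z$ in higher dimensions, and Arsovski \cite{A24} and Salvatore \cite{S22} proved the Kakeya conjecture over non-archimedean local fields. For general families we know of no improvement on \cite{F16}.

The arguments of \cite{S87,W04,F16} all cancel the derivative of $f$ at a well-chosen scale. This is not possible even for Lipschitz functions, which over $K$ may be nowhere differentiable. We ask how much regularity is really needed. Put
\[
\omega_\beta(r)=\min\bigl(1,\ r^{p/m}(\log (e/r))^{\beta}\bigr).
\]
We call $f$ \emph{$\omega$-admissible} at a point if, near that point, it has modulus of continuity $O(\omega)$ in $x$, is Lipschitz in $y$, and is bi-Lipschitz in at least one coordinate of $y$ (Definition \ref{Adm}). Below, $R$ is the ring of integers of $K$, $[Z]_\delta$ is the closed $\delta$-neighbourhood of $Z$, and $p,q,m,d$ are arbitrary positive integers.

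\begin{mythm}\label{Main}
There is a continuous function $\phi:K^p\to R^q$ for which the following holds. Let $0\le\beta<1/(2m)$, and let $f:K^p\times K^q\to K^m$ be $\omega_\beta$-admissible at every point of the graph of $\phi$. Then $\{f(x,\phi(x)):x\in K^p\}$ has measure zero. Moreover, for every compact $\Omega\subset K^p$ and all small $\delta$,
\[
\bigl|[\{f(x,\phi(x)):x\in\Omega\}]_\delta\bigr|
\le C_{f,\beta,\Omega}\,\Bigl(\log\frac1\delta\Bigr)^{m\beta-1/2}\Bigl(\log\log\frac1\delta\Bigr)^{12}.
\]
\end{mythm}

The case $\beta=0$ already contains Fraser's theorem (Remark \ref{Strict}). Both the threshold $1/(2m)$ and the exponent $m\beta-1/2$ are best possible, even in Sawyer's setting of translations.

\begin{mythm}\label{Sharp}
Let $\Phi:R^p\to K^m$ be measurable and let $\omega$ be a modulus of continuity. There is $g:R^p\to R^m$ with $\norm{g(x)-g(x')}\le\omega(\norm{x-x'})$ such that the range $Z$ of $\Phi-g$ has the following properties.
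\begin{enumerate}[(i)]
\item If $\omega=\omega_\beta$ with $0\le\beta<1/(2m)$, then $|[Z]_\delta|\ge c(\log 1/\delta)^{m\beta-1/2}$ for all small $\delta$.
\item If $\int_0^1 r^{2p-1}\omega(r)^{-2m}\,dr<\infty$, and in particular if $\omega=\omega_\beta$ with $\beta>1/(2m)$, then $Z$ is not null.
\end{enumerate}
\end{mythm}

To compare the two theorems, take a nonzero linear map $\Pi:K^q\to K^m$, and put $\Phi=\Pi\phi$ and $f(x,y)=\Pi y-g(x)$. This $f$ is $\omega$-admissible. We do not decide the endpoint $\beta=1/(2m)$. The gap that remains is a power of $\log\log(1/r)$ (Remark \ref{Gap}).

An \emph{$\omega$-admissible family} is a function $f:K^p\times K^q\times K^d\to K^m$, continuous in $(x,y)$ and measurable in $w$, such that $f(\cdot,\cdot,w)$ is $\omega$-admissible at every point for almost every $w$. It defines the Kakeya-type set
\[
T(f,\phi)=\{(w,f(x,\phi(x),w)):x\in K^p,\ w\in K^d\}\subset K^{d+m}.
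\]

\begin{mycor}\label{Sets}
For the function $\phi$ of Theorem \ref{Main}, the set $T(f,\phi)$ is null for every $\omega_\beta$-admissible family with $0\le\beta<1/(2m)$. If $\beta>1/(2m)$, no measurable $\phi$ makes $T(f,\phi)$ null for all $\omega_\beta$-admissible families.
\end{mycor}

When $\phi$ is allowed to depend on $f$, we can treat every modulus.

\begin{mythm}\label{Test}
Let $\omega$ be a modulus of continuity. If
\begin{equation}\label{Osgood}
\int_0^1\frac{r^{p-1}}{\omega(r)^m}\,dr=\infty,
\end{equation}
then for every $\omega$-admissible family $f$ there is a continuous $\phi$ such that $T(f,\phi)$ is null. If \eqref{Osgood} fails, there is an $\omega$-admissible family for which no measurable $\phi$ makes $T(f,\phi)$ null.
\end{mythm}

Thus for $1/(2m)<\beta\le 1/m$ each family can be packed into a null set, but no single function packs them all.

In place of linear approximation, the proof of Theorem \ref{Main} uses integrality. The densities of the image measure under $x\mapsto f(x,\phi(x))$ form a martingale. We design $\phi$ so that, whatever $f$ is, this martingale lies on a lattice at some scales and is pushed off the lattice in between. It must therefore keep fluctuating, and at most points it is absorbed at zero. The design borrows Indyk's use of Cauchy variables to measure $\ell^1$ norms \cite{I06} and the polynomial set systems of Nisan and Wigderson \cite{NW94}. Theorem \ref{Sharp} keeps the same martingale steady by the rounding method of Beck and Fiala \cite{BF81}. Theorem \ref{Test} uses a random construction in the spirit of \cite{BK08,C18} and an energy argument of the kind used by Kaufman \cite{K68}.

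\section{Preliminaries}

Let $R$ be a complete discrete valuation ring with residue field $\mathbb F_\ell$, uniformizer $t$ and field of fractions $K$. We take $|t|=\ell^{-1}$, use the maximum norm on vectors, and give the unit ball Haar measure $1$. Fix a set $S\ni0$ of representatives for $R/tR$, so that elements of $R$ have expansions $\sum_{j\ge 0}x_jt^j$ with digits in $S$. A function on $R^p$ is extended \emph{periodically} to $K^p$ by translating it to each coset of $R^p$. We write $\e_1,\dots,\e_q$ for the standard basis of $K^q$, $\dz u$ for the distance from $u\in\mathbb R$ to $\Z$, and
\[
b=\ell^m .
\]
A \emph{modulus of continuity} is a nondecreasing function $\omega$ on $[0,1]$, positive on $(0,1]$, with $\omega(0+)=\omega(0)=0$. We normalize it by $\omega(1)=1$.

\begin{mydef}\label{Adm}
Let $X\subset K^p$ and $Y\subset K^q$ be balls of radius at most $1$. A function $f$ is \emph{$\omega$-admissible on $X\times Y$}, with constant $A\ge1$ and index $i$, if on this set
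\begin{align*}
\norm{f(x,y)-f(x',y')}&\le A\max\bigl(\omega(\norm{x-x'}),\norm{y-y'}\bigr),\\
\norm{f(x,y)-f(x,y')}&\ge A^{-1}\norm{y-y'}\qquad\text{whenever } y-y'\in K\e_i .
\end{align*}
It is $\omega$-admissible at a point if this holds on some $X\times Y$ containing the point.
\end{mydef}

\begin{myrmk}\label{Strict}
Suppose that $p\le m$, that $f$ is strictly differentiable at $u_0=(x_0,y_0)$, and that $\partial f/\partial y_i\ne0$ there. Near $u_0$ we have $\norm{f(u)-f(u')-f'(u_0)(u-u')}\le\varepsilon\norm{u-u'}$ with $\varepsilon<\norm{\partial f/\partial y_i(u_0)}$. Since $r\le r^{p/m}$, it follows that $f$ is $\omega_0$-admissible at $u_0$. Very strongly differentiable functions are strictly differentiable.
\end{myrmk}

In the target, a \emph{cell of level $j$} is a coset of $t^jR^m$. It has measure $b^{-j}$, and $Q_j(z)$ denotes the one containing $z$. We need partitions of the domain with the same branching number. List the digits of $x\in R^p$ by taking the $p$ digits of degree $0$, then the $p$ digits of degree $1$, and so on. A \emph{block of generation $k$} is obtained by prescribing the first $mk$ digits in this list. It has measure $b^{-k}$ and splits into $b$ blocks of generation $k+1$.

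Put $r_k=\ell^{-mk/p}$. Given a modulus $\omega$, define for $j\ge0$
\[
\kappa(j)=\max\{k\ge0:\omega(r_k)\ge\ell^{-j}\},\qquad L_j=b^{\kappa(j)-j}.
\]

\begin{mylem}\label{Scales}
\begin{enumerate}[(i)]
\item If $x,x'$ lie in different blocks of generation $\kappa(j)$, then $\omega(\norm{x-x'})\ge\ell^{-j}$. If they lie in the same block of generation $\kappa(j)+p+1$, then $\omega(\norm{x-x'})<\ell^{-j}$.
\item For $s>0$, $\sum_jL_j^{-s}<\infty$ if and only if $\int_0^1r^{sp-1}\omega(r)^{-sm}\,dr<\infty$.
\item If $\omega=\omega_\beta$ with $\beta\ge0$, then $L_j\asymp(j+1)^{m\beta}$.
\end{enumerate}
\end{mylem}

\begin{proof}
Points in different blocks of generation $k$ are more than $r_k$ apart. Points in one block of generation $k+p$ are less than $\ell r_{k+p}\le r_k$ apart. This gives (i).

For (ii), sum $b^{s(j-k)}$ over the pairs $j,k\ge0$ with $\omega(r_k)<\ell^{-j}$. Summing first in $k$ gives a constant multiple of $\sum_j L_j^{-s}$. Summing first in $j$ gives a series whose terms, for large $k$, are comparable to $r_k^{sp}\omega(r_k)^{-sm}$. As $\omega$ is monotone, this series converges exactly when the integral does.

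Part (iii) follows from $\omega_\beta(r_k)\asymp\ell^{-k}(k+1)^\beta$.
\end{proof}

For a ball $X\subset R^p$ and a measurable $F:X\to K^m$, put
\[
\mu_j^F(z)=b^j\,|F^{-1}(Q_j(z))| .
\]
These functions form a martingale with respect to the cells, $\int\mu_j^F=|X|$, and $\mu_j^F$ depends only on $F$ modulo $t^j$. Also
\begin{equation}\label{Support}
\{\mu^F_j>0\}\subset[F(X)]_{\ell^{-j}},\quad\text{with equality if $F$ is continuous.}
\end{equation}

\begin{mylem}\label{NotNull}
If $\sup_j\int(\mu_j^F)^s<\infty$ for some $s>1$, then $F(X)$ is not null.
\end{mylem}

\begin{proof}
Let $O\supset F(X)$ be open, and let $O_j$ be the union of the cells of level $j$ inside $O$. By H\"older's inequality, $|X|=\lim_j\int_{O_j}\mu_j^F\le|O|^{1-1/s}\sup_j\|\mu_j^F\|_{L^s}$. So $|O|$ is bounded below.
\end{proof}

\section{Definition of $\phi$}

In this section and the next, $c$ and $C$ are positive constants depending only on $\ell,p,q,m$, and $N$ is an integer that is large in terms of these. Let $h$ be the least integer with $\ell^h\ge N^3$, and put
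\[
\Lambda=\lceil\log N\rceil,\qquad H=b^h,\qquad \Gamma=\Lambda^4,\qquad\eta=\Lambda^{-6}.
\]
Thus $h\le C\Lambda$ and $N^3\le H\le bN^{3m}$. Let $\mathbb F$ be the field with $H^2$ elements. The $H^4$ elements of $\mathbb F^2$ will be called \emph{colours}.

Our first lemma provides a short list of linear forms modulo $1$ that detects every small integer vector.

\begin{mylem}\label{Frame}
There are an integer $J\le CN\Lambda$ and numbers $\theta_\tau(\chi)\in H^{-1}\Z$, indexed by $1\le\tau\le J$ and by the colours $\chi$, such that
\begin{equation}\label{Budget}
\sum_{\tau=1}^J|\theta_\tau(\chi)|\le\eta\quad\text{for every }\chi,
\end{equation}
and such that every integer vector $u=(u_\chi)$ with $|u|_1:=\sum_\chi|u_\chi|\le4N$ satisfies
\begin{equation}\label{Detect}
\sum_{\tau=1}^J\Bigl\langle\sum_\chi u_\chi\theta_\tau(\chi)\Bigr\rangle\ge\frac{\eta}{160\Lambda}|u|_1 .
\end{equation}
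\end{mylem}

\begin{proof}
Start with $2H^4$ provisional colours. The number of vectors $u$ is at most $(4H^4+1)^{4N}\le e^{C_0N\Lambda}$, with $C_0$ a constant positive integer. Put $J=40C_0N\Lambda+80$ and $\sigma=\eta/(8J\Lambda)$. For large $N$,
\[
8N\sigma\le\tfrac12,\qquad\log(e/\sigma)\le2\Lambda,\qquad H^{-1}\le\sigma/20 .
\]
Let $\xi_\tau(\chi)$ be independent standard Cauchy variables, and let $\theta_\tau(\chi)\in[-\frac12,\frac12)$ be congruent to $\sigma\xi_\tau(\chi)$ modulo $1$.

For fixed $u\ne0$, the sum $\sum_\chi u_\chi\xi_\tau(\chi)$ has the law of $|u|_1\xi$, with $\xi$ standard Cauchy. Since $\PP(1\le|\xi|\le2)>1/5$, each term on the left of \eqref{Detect} is at least $\sigma|u|_1$ with probability more than $1/5$, independently in $\tau$. By Chernoff's bound, their sum is less than $\sigma J|u|_1/10$ with probability at most $e^{-J/40}$. The probability that this happens for some $u$ is at most $e^{-2}$.

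From $\PP(|\xi|>s)\le1/s$ we get $\E|\theta_\tau(\chi)|\le\sigma\log(e/\sigma)\le\eta/(4J)$. Each colour therefore violates \eqref{Budget} with probability at most $1/4$, and the probability that more than half of them do so is at most $1/2$.

Fix an outcome avoiding both bad events, and keep $H^4$ colours that satisfy \eqref{Budget}. Round each $\theta_\tau(\chi)$ towards zero to a multiple of $H^{-1}$. This preserves \eqref{Budget} and changes the left side of \eqref{Detect} by at most $J|u|_1/H$. What remains is at least $\sigma J|u|_1/20=\eta|u|_1/(160\Lambda)$.
\end{proof}

We repeat the list $\Gamma$ times, so that $\theta_{\tau+J}=\theta_\tau$ and $\tau$ runs from $1$ to $\Gamma J$.

\begin{mylem}\label{Colour}
Let $k\le N^3$. The blocks of generation $k+2h$ can be coloured so that no colour is repeated inside a block of generation $k$, and two different blocks of generation $k$ have at most $N^3$ colours in common.
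\end{mylem}

\begin{proof}
Assign distinct polynomials over $\mathbb F$ of degree at most $k$ to the $b^k$ blocks of generation $k$. Colour the $H^2$ sub-blocks of each block by the $H^2$ points on the graph of its polynomial. Two of these graphs meet in at most $k$ points.
\end{proof}

For $k\le N^3$ we now define a set $E=E(N,k)\subset R^p$. Put
\[
k_\tau=k+2h+4h\tau,\qquad k'_\tau=k_\tau-2h,\qquad D=2h+4h\Gamma J+1\le CN\Lambda^6 .
\]
Colour the blocks of generation $k_0$ by Lemma \ref{Colour}. On such a block $B$, of colour $\chi$, we construct a function $\epsilon:B\to\{-1,0,1\}$. Declare $B$ \emph{active}. For $\tau=1,\dots,\Gamma J$ in turn, write $\theta=\theta_\tau(\chi)$ and make two moves.
\begin{enumerate}
\item Split each active block of generation $k_{\tau-1}$ into its $H^2$ sub-blocks of generation $k'_\tau$. Set $\epsilon=-\sgn\theta$ on a proportion $|\theta|(1-|\theta|)$ of them, and $\epsilon=0$ on a proportion $\theta^2$. The remaining proportion $1-|\theta|$ are active.
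\item Split each active block of generation $k'_\tau$ into its $H^2$ sub-blocks of generation $k_\tau$. Set $\epsilon=\sgn\theta$ on a proportion $|\theta|$ of them. The others are active.
\end{enumerate}
All these proportions are multiples of $H^{-2}$. At the end, set $\epsilon=0$ on the active blocks of generation $k_{\Gamma J}$. Now $\epsilon$ is constant on every block of generation $k_{\Gamma J}$, and we put $1+\epsilon$ of the $b$ children of each such block into $E$. Thus $E$ is a union of blocks of generation $k+D$.

\begin{mylem}\label{Density}
Let $B$ be a block of generation $k_0$ and colour $\chi$, and let $P\subset B$ be a block of generation $k_\tau$ $(0\le\tau\le\Gamma J)$ or $k'_\tau$ $(1\le\tau\le\Gamma J)$. Then $b|P\cap E|/|P|$ is an integer if $P$ is not active, equals $1$ if $P$ is active of generation $k_\tau$, and equals $1+\theta_\tau(\chi)$ if $P$ is active of generation $k'_\tau$. In each of these generations, the blocks that are not active fill a proportion at most $2\Lambda^{-2}$ of $B$.
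\end{mylem}

\begin{proof}
The quantity in question is the mean of $1+\epsilon$ over $P$, and $\epsilon$ is constant on $P$ if $P$ is not active. For active blocks, use downward induction on $\tau$. If $\epsilon$ has mean $0$ on the active blocks of generation $k_\tau$, then it has mean $\theta$ on those of generation $k'_\tau$, and mean $(1-|\theta|)\theta-\theta(1-|\theta|)=0$ on those of generation $k_{\tau-1}$. Each move removes a proportion $|\theta|$ of the active part. By \eqref{Budget}, the total removed is at most $2\Gamma\eta=2\Lambda^{-2}$.
\end{proof}

Let $j,a\ge0$ be integers with $j+a\le N^3$, and let $\varphi:R^p\to R^q$ be constant on the blocks of generation $j+a$. A \emph{step of type $(N,a,i)$ from level $j$ to level $j+D$} replaces $\varphi$ by
\begin{equation}\label{Step}
\varphi+t^{j+h}\,\one_{E(N,j+a)}\,\e_i .
\end{equation}
The result is constant on the blocks of generation $j+D+a$. A \emph{run of type $(N,a,i)$} consists of $N$ such steps, each starting at the level where the previous one ended.

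To define $\phi$, start from the zero function and a large integer $\nu_0$. For $\nu=\nu_0,\nu_0+1,\dots$ put
\[
N_\nu=\lfloor2^{\nu/2}\nu^{-4}\rfloor .
\]
Beginning at level $2^\nu$, perform consecutively one run of type $(N_\nu,a,i)$ for each $0\le a\le\nu$ and $1\le i\le q$, in order of increasing $a$. These runs use at most $C\nu N_\nu^2\nu^6\le C2^\nu/\nu\le2^\nu-\nu$ levels. So all the generations involved are at most $2^{\nu+1}\le N_\nu^3$, every step is legitimate, and the procedure can restart at level $2^{\nu+1}$.

Let $\phi$ be the sum of all the terms added. They are locally constant and tend to zero uniformly, so $\phi:R^p\to R^q$ is continuous. We extend it periodically to $K^p$.

\section{Proof of Theorem \ref{Main}}

We first study the effect of a single step \eqref{Step}. Let $X\subset R^p$ be a ball that is a union of blocks of generation $k=j+a$. Let $Y\supset\varphi(X)$ be a ball of radius at least $\ell^{-j}$. Suppose that $f$ is admissible on $X\times Y$ with index $i$ and constant $A<\ell^h$, and that
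\begin{equation}\label{Blocks}
\begin{gathered}
\text{for $y\in Y$ and $j\le s\le j+D$, the map $f(\cdot,y)$ sends each block}\\
\text{of generation $s+a$ in $X$ into a single cell of level $s$.}
\end{gathered}
\end{equation}
For $\alpha\in\{0,1\}$ and $x\in X$, put $F_\alpha(x)=f(x,\varphi(x)+\alpha t^{j+h}\e_i)$. Then
\begin{equation}\label{Separate}
\ell^{-j-2h}<\norm{F_0(x)-F_1(x)}\le\ell^{-j}.
\end{equation}
Before the step, the map of interest is $F_0$. After it, the map is $F$, which equals $F_1$ on $E_1=X\cap E$ and $F_0$ on $E_0=X\setminus E$. Put
\[
M_s=b^a\mu_s^F,\qquad j_\tau=k_\tau-a,\qquad j'_\tau=k'_\tau-a ,
\]
so that $j_0=j+2h$. By \eqref{Separate}, $M_j=b^a\mu_j^{F_0}$. Hence $M_j(z)$ is the number of blocks of generation $k$ that $F_0$ sends into $Q_j(z)$.

A \emph{sheet} is a pair $v=(B,\alpha)$, where $B\subset X$ is a block of generation $k_0$ and $\alpha\in\{0,1\}$. Its colour $\chi_v$ is that of $B$. It \emph{lies over} the cell of level $j_0$ that contains $F_\alpha(B)$. A cell of level $j_0$ is \emph{good} if between $1$ and $N$ sheets lie over it and their colours are distinct.

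\begin{mylem}\label{Bad}
The cells of level $j_0$ that have a sheet over them but are not good have total measure at most $5b^a/N$.
\end{mylem}

\begin{proof}
The set $\{M_j>N\}$ has measure at most $b^a/N$. There are at most $2b^{j_0+a}$ sheets, so the cells with more than $N$ sheets have total measure at most $2b^a/N$.

Any other cell in question has $M_j\le N$ and carries two sheets $(B,\alpha)$, $(B',\alpha')$ of the same colour. By \eqref{Separate}, $B\ne B'$. By Lemma \ref{Colour}, their ancestors of generation $k$ are different, and by \eqref{Separate} again, $F_0$ sends these ancestors into the same cell of level $j$. There are at most $b^k$ choices for the ancestor of $B$, then at most $N$ for that of $B'$, then at most $N^3$ for the common colour, and two for $\alpha$. These choices determine the cell. The total measure is at most $2b^kN^4b^{-j}H^{-2}\le2b^a/N^2$.
\end{proof}

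We measure the fluctuation of $M_s$ with the function
\[
\psi(u)=u\log(4eN/u)\quad(0\le u\le4N),\qquad\psi(u)=4N\quad(u\ge4N).
\]
It is nonnegative and concave, with $\psi(0)=0$ and $\psi''(u)=-1/u$ on $(0,4N)$. The next lemma is the main point of the proof.

\begin{mylem}\label{Gain}
Let $Q$ be a good cell, and let $\E$ and $\PP$ refer to normalized Haar measure on $Q$. Then
\[
\Delta:=\E\,\psi(M_{j_0})-\E\,\psi(M_{j+D})\ge c\Lambda^{-7}.
\]
\end{mylem}

\begin{proof}
By Jensen's inequality, $\E\,\psi(M_s)$ is nonincreasing for $s\ge j_0$. Let $\rho\le N$ be the number of sheets over $Q$. For such a sheet $v=(B,\alpha)$, for $z\in Q$ and for $j_0\le s\le j+D$, put
\[
U_s^v(z)=b^{s+a}\,|B\cap F_\alpha^{-1}(Q_s(z))|,\qquad U_s=\sum_vU^v_s .
\]
Each $U^v_s$ is a martingale with $U_{j_0}^v=1$. By \eqref{Blocks} it is an integer: it counts the blocks $P\subset B$ of generation $s+a$ with $F_\alpha(P)\subset Q_s(z)$. We obtain $M_s(z)$ by counting the same blocks, for all $v$, with the weights $|P\cap E_\alpha|/|P|$. Let $V^v_\tau$ be the number of active blocks among those counted by $U^v_{j'_\tau}$. Lemma \ref{Density} gives
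\begin{equation}\label{Basic}
M_s\le U_s,\qquad M_{j_0}\ge\rho/b,\qquad \E\,|U^v_{j'_\tau}-V^v_\tau|\le2\Lambda^{-2},
\end{equation}
and also
\begin{equation}\label{Lattice}
bM_{j_\tau}\in\Z,\qquad bM_{j'_\tau}\equiv\sum_v\pm V^v_\tau\,\theta_\tau(\chi_v)\pmod1 .
\end{equation}
The sign depends only on $v$: it is $+$ if $\alpha=1$ and $-$ if $\alpha=0$.

\emph{Choice of a round.} Stop all the martingales $U^v_s$ at the first level at which $U_s>4\rho$, and call the stopped martingales $W^v_s$. Let $G$ be the event that no such level exists. The maximal inequality gives $\PP(G)\ge3/4$. Since $U_{s+1}\le bU_s$, we have $0\le W_s^v\le4bN$. For $s<s'$, apply Pinsker's inequality to the probability density $W^v_{s'}/W^v_s$ on each cell of level $s$ where $W^v_s>0$. By Cauchy--Schwarz and $\E W^v_s=1$, this yields
\[
\bigl(\E|W^v_{s'}-W^v_s|\bigr)^2\le2\bigl(\E\,W^v_{s'}\log W^v_{s'}-\E\,W^v_s\log W^v_s\bigr).
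\]
The levels $j_0,j_J,j_{2J},\dots,j_{\Gamma J}$ mark off $\Gamma$ intervals, which we call rounds. Over these rounds the right sides sum to at most $2\log(4bN)$. Hence there is a round $[s_0,s_1]$ with
\begin{equation}\label{Quiet}
\sum_v\E|W^v_{s_1}-W^v_{s_0}|\le\rho\sqrt{2\log(4bN)/\Gamma}\le C\rho\Lambda^{-3/2}.
\end{equation}

\emph{First case: $\PP(U_{s_0}<\rho/(2b))\ge1/2$.} Let $M^*\in[\rho/b,N]$ be the value of $M_{j_0}$ on $Q$. By \eqref{Basic}, $M_{s_0}\le M^*/2$ with probability at least $1/2$. The graph of $\psi$ lies below its tangent at $M^*$, and on $[0,M^*/2]$ it lies at least $M^*/8$ below. Since $\E M_{s_0}=M^*$, we get $\Delta\ge M^*/16\ge1/(16b)$.

\emph{Second case: $\PP(U_{s_0}<\rho/(2b))<1/2$.} Now $\E[\one_GU_{s_0}]\ge\rho/(8b)$. Let $\tau$ run over the $J$ consecutive indices with $s_0<j'_\tau<s_1$. By \eqref{Lattice},
\begin{equation}\label{Compare}
\dz{bM_{j'_\tau}}\ge\Bigl\langle\sum_v\pm U^v_{s_0}\theta_\tau(\chi_v)\Bigr\rangle-\sum_v|\theta_\tau(\chi_v)|\,|V^v_\tau-U^v_{s_0}| .
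\end{equation}
The colours $\chi_v$ are distinct, and $U_{s_0}\le4N$ on $G$. So \eqref{Detect} shows that, on $G$, the first terms on the right sum over $\tau$ to at least $\eta U_{s_0}/(160\Lambda)$. For the second terms, note that $U^v=W^v$ on $G$. By \eqref{Basic} and the martingale property,
\[
\E\bigl[\one_G|V^v_\tau-U^v_{s_0}|\bigr]\le2\Lambda^{-2}+\E|W^v_{j'_\tau}-W^v_{s_0}|\le2\Lambda^{-2}+\E|W^v_{s_1}-W^v_{s_0}| .
\]
Summing \eqref{Compare} and using \eqref{Budget} and \eqref{Quiet}, we find for large $N$ that
\begin{equation}\label{Off}
\sum_\tau\E\bigl[\one_G\dz{bM_{j'_\tau}}\bigr]\ge\frac{\eta\rho}{1280\,b\Lambda}-C\eta\rho\Lambda^{-3/2}\ge c\rho\Lambda^{-7}.
\end{equation}

Let $\tilde\psi$ be the piecewise linear function that interpolates $\psi$ at the nonnegative multiples of $1/b$. It is concave and $\tilde\psi\le\psi$. Since $\psi''\le-1/(4\rho)$ on $(0,4\rho)$,
\[
\psi(u)-\tilde\psi(u)\ge\frac{\dz{bu}}{16b^2\rho}\qquad(0\le u\le4\rho).
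\]
We have $bM_{j_\tau}\in\Z$ everywhere and $M_{j'_\tau}\le4\rho$ on $G$. Therefore
\[
\E\,\psi(M_{j_\tau})=\E\,\tilde\psi(M_{j_\tau})\le\E\,\tilde\psi(M_{j'_\tau})\le\E\,\psi(M_{j'_\tau})-\frac{\E[\one_G\dz{bM_{j'_\tau}}]}{16b^2\rho}.
\]
The intervals $[j'_\tau,j_\tau]$ are disjoint, so these decreases add. By \eqref{Off}, $\Delta\ge c\Lambda^{-7}$.
\end{proof}

\begin{mylem}\label{Run}
Suppose that the assumptions made at the start of this section hold for every step in a run of type $(N,a,i)$. If the run ends at level $j^*$ with the function $\varphi^*$, then
\[
\bigl|[\{f(x,\varphi^*(x)):x\in X\}]_{\ell^{-j^*}}\bigr|\le Cb^a\Lambda^8/N .
\]
\end{mylem}

\begin{proof}
In each step, the set $\{M_{j+D}>0\}$ is contained in $\{M_j>0\}$, and also in the union of the cells that have a sheet over them. Apply Lemma \ref{Gain} on the good cells and Jensen's inequality elsewhere. With Lemma \ref{Bad}, this gives
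\[
\int\psi(M_{j+D})\le\int\psi(M_j)-c\Lambda^{-7}\bigl(|\{M_{j+D}>0\}|-5b^a/N\bigr).
\]
The function $M_{j+D}$ of one step is the function $M_j$ of the next. So the sets $\{M_{j+D}>0\}$ decrease along the run, and by \eqref{Support} the last one is the neighbourhood in the statement. Call its measure $\lambda$. In the first step $M_j$ is integer valued, so $\int\psi(M_j)\le\log(4eN)\int M_j\le Cb^a\Lambda$. Adding the $N$ inequalities gives $cN\Lambda^{-7}(\lambda-5b^a/N)\le Cb^a\Lambda$, as required.
\end{proof}

We can now prove Theorem \ref{Main}. By periodicity, compactness and the continuity of $\phi$, we may assume that $\Omega$ is a ball $X\subset R^p$, and that $f$ is $\omega_\beta$-admissible on $X\times Y$ for a ball $Y\supset\phi(X)$. Let $A$ and $i$ be the constant and the index, and fix an integer $h_0$ with $\ell^{h_0}>A$. For large $\nu$, put
\[
a=\max_{0\le s\le2^{\nu+1}}\bigl(\kappa(s+h_0)+p+1-s\bigr).
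\]
By Lemma \ref{Scales}(i), condition \eqref{Blocks} holds at all levels up to $2^{\nu+1}$. By Lemma \ref{Scales}(iii),
\[
b^a\le C_f\max_{s\le2^{\nu+2}}L_s\le C_{f,\beta}\,2^{\nu m\beta}.
\]
In particular $a\le\nu$, so the construction of $\phi$ includes a run of type $(N_\nu,a,i)$.

For large $\nu$, this run and all later ones have $h\ge h_0$. The ball $X$ is a union of blocks of generation $2^\nu$, and $Y$ has radius at least $\ell^{-2^\nu}$. The partial sums occurring in the run are within $\ell^{-2^\nu}$ of $\phi$, so they map $X$ into $Y$. Thus Lemma \ref{Run} applies. Furthermore $\norm{\phi-\varphi^*}\le\ell^{-j^*-h_0}$, so $f(x,\phi(x))\equiv f(x,\varphi^*(x))$ modulo $t^{j^*}$. Since $j^*\le2^{\nu+1}$,
\begin{equation}\label{Final}
\bigl|[\{f(x,\phi(x)):x\in X\}]_\delta\bigr|\le Cb^a\nu^{12}2^{-\nu/2}\qquad\text{for }\delta\le\ell^{-2^{\nu+1}}.
\end{equation}
Given a small $\delta$, take the largest such $\nu$. Then $2^\nu\asymp\log(1/\delta)$, and we obtain the stated bound. It tends to zero with $\delta$, so the range is null. \qed

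\begin{myrmk}\label{Gap}
Suppose that $\omega(r)^m=r^p(\log1/r)^{1/2}(\log\log1/r)^\gamma$ for small $r$. Then $L_j\asymp j^{1/2}(\log j)^\gamma$. By \eqref{Final}, the same $\phi$ gives a null range for all $\omega$-admissible $f$ if $\gamma<-12$. By Theorem \ref{Sharp}(ii), no measurable function does so if $\gamma>1/2$.
\end{myrmk}

\section{Proof of Theorem \ref{Sharp}}

We use the following form of the Beck--Fiala argument \cite{BF81}.

\begin{mylem}\label{Round}
Let $v_{B,s}$ be nonnegative functions on a countable set, each with sum at most $1$. Here $B$ ranges over a finite set, and $s$ over a set with $b$ elements. Then one can choose $s(B)$ for each $B$ so that, pointwise,
\[
\Bigl|\sum_Bv_{B,s(B)}-\frac1b\sum_{B,s}v_{B,s}\Bigr|\le2 .
\]
\end{mylem}

\begin{proof}
Start with weights $\lambda_{B,s}=1/b$. We move them within $[0,1]$, keeping $\sum_s\lambda_{B,s}=1$ for each $B$. Call $(B,s)$ \emph{free} if $0<\lambda_{B,s}<1$. Call a point $Q$ \emph{heavy} if the sum of $v_{B,s}(Q)$ over the free pairs exceeds $2$.

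Suppose there are $k>0$ free pairs. Then there are fewer than $k/2$ heavy points. At most $k/2$ indices $B$ occur in free pairs, since each one that occurs does so at least twice. So some nonzero change of the free weights preserves every sum $\sum_s\lambda_{B,s}$, and preserves $\sum_{B,s}\lambda_{B,s}v_{B,s}(Q)$ at every heavy $Q$. Move in this direction until another weight reaches $0$ or $1$. Repeat until no pair is free. The weighted sum at $Q$ is constant while $Q$ is heavy, and its net change afterwards is at most $2$.
\end{proof}

We look for $g$ in the form
\begin{equation}\label{Series}
g=\sum_{j\ge0}t^jg_j,\qquad g_j:R^p\to R^m\text{ constant on the blocks of generation }\kappa(j).
\end{equation}
Every such $g$ has modulus $\omega$. Indeed, let $j$ be the first index for which $x$ and $x'$ lie in different blocks of generation $\kappa(j)$. Then $\norm{g(x)-g(x')}\le\ell^{-j}\le\omega(\norm{x-x'})$ by Lemma \ref{Scales}(i).

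Suppose that $g_0,\dots,g_{j-1}$ have been chosen. Put $\Phi_j=\Phi-\sum_{i<j}t^ig_i$ and $\mu_j=\mu_j^{\Phi_j}$. Whatever the later choices are, $\mu_j=\mu_j^{\Phi-g}$. For a block $B$ of generation $\kappa(j)$, a vector $s\in S^m$ and a cell $Q$ of level $j+1$, put
\[
v_{B,s}(Q)=b^{\kappa(j)}\,|\{x\in B:\Phi_j(x)-t^js\in Q\}| .
\]
As $s$ varies, $\Phi_j(x)-t^js$ visits each child of $Q_j(\Phi_j(x))$ exactly once. Hence $b^{-1}\sum_{B,s}v_{B,s}(Q)$ is the value of $b^{\kappa(j)-j-1}\mu_j$ on $Q$. Let $g_j=s(B)$ on $B$, with $s(B)$ given by Lemma \ref{Round}. Then
\[
|\mu_{j+1}-\mu_j|\le2b/L_j\quad\text{everywhere.}
\]
Since $\int\mu_j^2(\mu_{j+1}-\mu_j)=0$ and $\int\mu_j=\int\mu_{j+1}=1$,
\[
\int\mu_{j+1}^3-\int\mu_j^3=\int(2\mu_j+\mu_{j+1})(\mu_{j+1}-\mu_j)^2\le12b^2L_j^{-2}.
\]
As $\mu_0\le1$, it follows that
\begin{equation}\label{Third}
\int\mu_j^3\le1+12b^2\sum_{i<j}L_i^{-2}.
\end{equation}
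Part (ii) of the theorem now follows from Lemmas \ref{Scales}(ii) and \ref{NotNull}. In part (i), the right side of \eqref{Third} is $O(j^{1-2m\beta})$. By \eqref{Support} and H\"older's inequality,
\[
|[Z]_{\ell^{-j}}|\ge|\{\mu_j>0\}|\ge\Bigl(\int\mu_j^3\Bigr)^{-1/2}\ge c\,j^{m\beta-1/2}.
\]
This proves the theorem. \qed

\section{Construction of Kakeya-Like Sets}

For continuous $\phi$ we pass from cross-sections to sets as in \cite{F16}. The surfaces with $x\in R^p$ fill exactly the set of $(w,z)$ for which
\begin{equation}\label{Inf}
\inf_x\norm{f(x,\phi(x),w)-z}=0,
\end{equation}
where $x$ runs over a countable dense subset of $R^p$. The other cosets of $R^p$ are similar. So $T(f,\phi)$ is measurable, and it is null if almost all of its cross-sections are.

\begin{proof}[Proof of Corollary \ref{Sets}]
The first assertion follows from Theorem \ref{Main}. For the second, apply Theorem \ref{Sharp}(ii) to $\Phi=\Pi\phi$, extend $g$ periodically, and take $f(x,y,w)=\Pi y-g(x)$.
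\end{proof}

\begin{proof}[Proof of Theorem \ref{Test} when the integral diverges]
We construct a random $\phi$. For $h\ge1$ put
\[
k_h(j)=\kappa(j+h)+p+1,\qquad\pi_h(j)=b^{j-k_h(j)}=b^{-h-p-1}L_{j+h}^{-1}.
\]
By Lemma \ref{Scales}(ii), $\sum_j\pi_h(j)$ diverges, and so it diverges along some residue class modulo $2h$. Go through the pairs $(h,i)$ with $h\ge1$ and $1\le i\le q$, in order of increasing $h$. For each pair choose levels $j_0<j_1<\dots<j_I$ with common difference $2h$, larger than all the levels used before, such that $\sum_{s=1}^I\pi_h(j_s)\ge h$. For $s=1,\dots,I$, add the term that equals $t^{j_s-h}\xi_{s,B}\e_i$ on each block $B$ of generation $k_h(j_s)$. All the coefficients $\xi_{s,B}$, for all pairs, are independent and uniform on $\{0,1\}$. The sum of all terms is a continuous function $\phi:R^p\to R^q$, which we extend periodically.

We claim that if $f(x,y)$ is $\omega$-admissible at every point of $R^p\times R^q$, then $\{f(x,\phi(x)):x\in R^p\}$ is almost surely null. Since \eqref{Inf} is a jointly measurable condition on $w$, $z$ and the coefficients, Fubini's theorem will then show that $T(f,\phi)$ is almost surely null for each admissible family.

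By compactness there are $r$ and $A$ such that $f$ is admissible with constant $A$ on every product of balls of radius $r$ in $R^p\times R^q$. Condition on finitely many initial terms, enough that all later terms have norm at most $r$. Then $R^p$ splits into finitely many balls $X$ of radius at most $r$, on each of which all later partial sums take values in a fixed ball $Y$ of radius $r$. Fix $X$, let $i$ be the index for $X\times Y$, and consider the pair $(h,i)$ with $h$ large; in particular $\ell^h>A$. Let $\varphi_s$ be the partial sum after the $s$th term for this pair, where $0\le s\le I$. Let $Z_s$ be the function $\mu_{j_s}$ associated with $x\mapsto f(x,\varphi_s(x))$ on $X$.

Condition on $\varphi_{s-1}$. Each block $B\subset X$ of generation $k_h(j_s)$ is sent into one of two \emph{different} cells of level $j_s$, independently and with equal probabilities. Both lie in the cell of level $j_{s-1}$ into which $B$ was sent before. Write $\pi=\pi_h(j_s)$, and let $\rho(z)$ be the number of blocks that can be sent into $Q_{j_s}(z)$. The mean of $\pi\rho/2$ over a cell of level $j_{s-1}$ is $Z_{s-1}$. For $\lambda>0$,
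\[
\E\bigl[e^{-\lambda Z_s(z)}\mid\varphi_{s-1}\bigr]=\Bigl(\frac{1+e^{-\lambda\pi}}2\Bigr)^{\rho(z)}=e^{-\lambda'\pi\rho(z)/2},
\]
where $\lambda'=\Theta(\lambda\pi)/\pi$ and $\Theta(u)=u-2\log\cosh(u/2)$. Jensen's inequality gives
\[
\E\int\bigl(1-e^{-\lambda Z_s}\bigr)\le\E\int\bigl(1-e^{-\lambda'Z_{s-1}}\bigr).
\]
The function $1/\Theta(u)-1/u$ is positive and continuous on $(0,\infty)$, with limits $1/4$ at $0$ and $1/(2\log2)$ at $\infty$. So $1/\lambda'\ge1/\lambda+c\pi$ for an absolute constant $c>0$. Iterate from $s=I$ down to $s=1$, and use $1-e^{-u}\le u$ and $\int Z_0\le1$. Letting $\lambda\to\infty$, we obtain
\[
\E\,|\{Z_I>0\}|\le\frac1{ch}.
\]
The later terms do not change $f(x,\varphi_I(x))$ modulo $t^{j_I}$, so $\{Z_I>0\}$ contains $\{f(x,\phi(x)):x\in X\}$. Letting $h\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Test} when the integral converges]
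Now $\sum_jL_j^{-1}<\infty$. In \eqref{Series}, let the values of the functions $g_j$ on their blocks be independent and uniform on $R^m$. We can realize these countably many variables as continuous functions of $w\in R^d$, by building them from disjoint infinite sets of digits of $w$. This defines $g(x,w)$, which we extend periodically in both variables. The family $f(x,y,w)=\Pi y-g(x,w)$ is $\omega$-admissible.

Let $\phi$ be measurable, and put $F_w(x)=f(x,\phi(x),w)$ for $x\in R^p$. Given $x\ne x'$, let $j$ be the first index for which they lie in different blocks of generation $\kappa(j)$. Then $F_w(x)-F_w(x')$ is the sum of a uniform element of $t^jR^m$ and an independent variable. So it lies in $t^kR^m$ with probability at most $b^{j-k}$. For $j\ge1$, the pairs $(x,x')$ with this first index have measure at most $b^{-\kappa(j-1)}$. Hence, for every $k\ge0$,
\[
\E\int(\mu_k^{F_w})^2=b^k\iint\PP\bigl(F_w(x)-F_w(x')\in t^kR^m\bigr)\,dx\,dx'\le1+b\sum_{j\ge0}L_j^{-1}.
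\]
The integrals $\int(\mu_k^{F_w})^2$ increase with $k$, so they are bounded for almost every $w\in R^d$. By Lemma \ref{NotNull}, the cross-sections of $T(f,\phi)$ at these $w$ are not null. Therefore $T(f,\phi)$ is not null.
\end{proof}

\section{Results for Discrete Valuation Rings}

The functions $\phi$ and $g$ constructed above have coordinates in $R$, and we may take $\Pi y=(y_1,0,\dots,0)$. The same proofs therefore give the following.

\begin{mycor}
Let $R$ be a complete discrete valuation ring with finite residue field. Theorems \ref{Main}, \ref{Sharp} and \ref{Test} and Corollary \ref{Sets} remain true with $K$ replaced by $R$ throughout.
\end{mycor}

\section{Examples}

\begin{myex}
Take $p=q=m=1$ and $f(x,y)=y-g(x)$. There is one continuous $\phi:R\to R$ such that $\phi-g$ has null range whenever $g$ has modulus $O(r(\log1/r)^\beta)$ for some $\beta<1/2$. The number $1/2$ cannot be increased. For Lipschitz $g$, the $\delta$-neighbourhood of the range has measure at most $(\log1/\delta)^{-1/2+o(1)}$, and no choice of $\phi$ improves this exponent for all such $g$. A Lipschitz function not covered by \cite{F16} is $g(\sum x_jt^j)=\sum_{j\text{ even}}x_jt^j$. Changing a single digit of $x$ gives difference quotient $1$ or $0$ according to the parity of its position, so $g$ is nowhere differentiable.
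\end{myex}

Our last example explains why nondegeneracy in $y$ is required on the graph of $\phi$, and not merely almost everywhere.

\begin{myex}\label{AE}
Let $\phi:K\to K$ be continuous. Its graph is a closed null set, and the complement is a disjoint union of maximal balls $B\subset K^2$. On such a ball, of radius $|t^k|$, choose a point $(x_B,y_B)$ and put $u(x,y)=t^k(y-y_B)$ and $u'=(0,t^k)$. On the graph put $u=0$ and $u'=0$. For two points of the same ball, the linear approximation given by $u'$ is exact. For any other two points, at distance $r$, the maximal balls containing them (if any) have radius less than $r$, so the error is at most $r^2$. Thus $f(x,y)=x+u(x,y)$ is very strongly differentiable, and $\partial f/\partial y\ne0$ almost everywhere. But $f(x,\phi(x))=x$ takes every value in $K$.
\end{myex}

\end{document}
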